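# Threshold moving-average models with feedback: a short proof of stationarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Ling and Tong proved that a threshold moving-average model has a unique strictly stationary and ergodic solution, given by an explicit series. This note proves their theorem by rewriting the model as a recursion that stops after finitely many steps.

**Keywords:** ACF; ergodicity; feedback; stationarity; thresholds; uniqueness

## 1. Introduction

Moving averages of random shocks have been used to describe economic series since the work of Slutsky [11], and thresholds have been a standard way to represent feedback since Tong [12]. The threshold moving-average (TMA) model combines the two: an earlier observation decides which of two moving averages is observed now. The equation thus refers back to itself indefinitely, and it is not evident that it determines a process.

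Liu and Susko [8] obtained a strictly stationary solution by Markov chain methods. Ling, Tong and Li [7] gave a sufficient condition for ergodicity in the first-order case. Li, Ling and Tong [6] settled the problem for arbitrary order and delay, and theirs is the simplest proof known to me. (Li [5] treats several regimes; I have not been able to consult that note.) The proof in [6] constructs the regime indicator as an infinite series and has five stages:

1. a moment bound and the Cauchy criterion give convergence in $L^1$;
2. a second summation gives almost sure convergence;
3. an induction shows that the sum takes only the values 0 and 1;
4. a calculation shows that the resulting process solves the model;
5. a further passage to the limit gives uniqueness.

This note replaces these stages by one observation. When both moving averages fall on the same side of the threshold, there is no need to know which of them was observed. Deleting this needless reference to the past leaves an equivalent system, which is an ordinary definition by induction. Existence and uniqueness come together, with no limit to construct and no candidate to verify. The series is read off afterwards.

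The principle of going back to an event that erases the past is well established. It underlies renovating events (Borovkov and Foss [2]) and coupling from the past (Propp and Wilson [10]); see also Foss and Tweedie [4] and Moyal [9]. No theorem from that literature is used here. The notation, the subsampling that produces independence, and the indicator identity (A.2) come from [6]. The contribution of this note is the reduction to the terminating system (A.1). The only result quoted is the textbook fact that a fixed measurable function of a shifted i.i.d. sequence is stationary and ergodic.

Section 2 states the theorem. Section 3 applies the same observation to the autocorrelation function (ACF), and Section 4 concludes. The proofs are in the Appendix.

## 2. Stationarity and ergodicity of the TMA($q$) model

Let $\{e_n:n\in\mathbb Z\}$ be i.i.d. real random variables. Fix positive integers $q,d$ and real numbers $r,\mu_1,\mu_2,\phi_i,\psi_i$. Put

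$$
a_n=\mu_2+e_n+\sum_{i=1}^q\psi_ie_{n-i},\qquad b_n=\mu_1+e_n+\sum_{i=1}^q\phi_ie_{n-i}.
$$

The TMA($q$) model is

$$
y_n=F_n(y_{n-d}),\qquad\text{where}\quad F_n(x)=\begin{cases}b_n,&x\le r,\\ a_n,&x>r.\end{cases}\tag{2.1}
$$

A *solution* is any sequence of random variables, on the same probability space as $\{e_n\}$, that satisfies (2.1) a.s. for all $n\in\mathbb Z$. It is not assumed to be stationary or causal. Write

$$
U_n=\mathbf 1(a_n\le r),\qquad W_n=\mathbf 1(b_n\le r)-\mathbf 1(a_n\le r),\qquad \tau_n=\inf\{j\ge1:W_{n-jd}=0\}.
$$

Thus $W_n=0$ exactly when $a_n$ and $b_n$ lie on the same side of $r$. This has probability

$$
p=\mathbb P(a_n\le r,\ b_n\le r)+\mathbb P(a_n>r,\ b_n>r).
$$

The following is Theorem 2.1 of [6], under the same hypothesis.

**Theorem 2.1.** *If $p>0$, then model (2.1) has a solution, and any two solutions agree a.s. The solution is strictly stationary and ergodic, and*

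$$
y_n=\mu_2+e_n+\sum_{i=1}^q\psi_ie_{n-i}+\Bigl[(\mu_1-\mu_2)+\sum_{i=1}^q(\phi_i-\psi_i)e_{n-i}\Bigr]\alpha_{n-d}\quad\text{a.s.},\tag{2.2}
$$

*where the series*

$$
\alpha_{n-d}=\sum_{j=1}^\infty\Bigl(\prod_{s=1}^{j-1}W_{n-sd}\Bigr)U_{n-jd}\tag{2.3}
$$

*converges a.s. and in $L^1$.*

No moment, density or coefficient condition is imposed. The hypothesis holds whenever $e_1$ is not a.s. bounded, because an extreme value of $e_n$ then carries $a_n$ and $b_n$ to the same side of $r$. The proof also gives a finite expression for the solution:

$$
y_n=F_n\circ F_{n-d}\circ\cdots\circ F_{n-(j-1)d}\,(a_{n-jd})\qquad\text{on }\{\tau_n=j\}.\tag{2.4}
$$

Uniqueness among all solutions fails without the hypothesis. If $p=0$, then a.s. every $F_n$ is a bijection from the two-point set $\{a_{n-d},b_{n-d}\}$ onto $\{a_n,b_n\}$. Each of the $2^d$ choices of $y_1,\dots,y_d$ then extends forwards and backwards to a solution.

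## 3. The ACF of the TMA($q$) model

Theorems 3.1 and 3.2 of [6] show that the ACF and the dependence in the bivariate distributions decay exponentially. Both follow from one inequality, which is a by-product of (2.4). Put $L=(q+1)d$.

**Theorem 3.1.** *Suppose that $p>0$. Let $f,h$ be Borel functions with $\mathbb E|f(y_0)|<\infty$ and $K=\mathbb E\max\{|h(a_0)|,|h(b_0)|\}<\infty$. Then, for $k>L+q$,*

$$
|\operatorname{Cov}(f(y_0),h(y_k))|\le K\,\mathbb E|f(y_0)-\mathbb Ef(y_0)|\,(1-p)^{\lfloor(k-q-1)/L\rfloor}.
$$

If $\mathbb Ee_1^2<\infty$, the choice $f(x)=h(x)=x$ shows that the autocovariance at lag $k$ is $O(\rho^k)$ for some $\rho\in(0,1)$. Indicators of half-lines give

$$
\sup_{u,v}\,\bigl|\mathbb P(y_0\le u,\ y_k\le v)-\mathbb P(y_0\le u)\,\mathbb P(y_k\le v)\bigr|\le(1-p)^{\lfloor(k-q-1)/L\rfloor}.
$$

For the latter decay, [6] assumes that $e_1$ has a continuous, bounded and positive density. Here $p>0$ is enough.

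## 4. Concluding remarks

The feedback in a TMA model reaches back only to the last time, in steps of $d$, at which the two moving averages were on the same side of the threshold. Existence, uniqueness, ergodicity and the decay of correlations all follow from this. For the more delicate case in which autoregressive terms are present, see Chan and Goracci [3]. There an observation is no longer one of two values computed from finitely many shocks, and the present argument does not apply.

## Appendix: Proofs of the theorems

### A.1. Proof of Theorem 2.1

Since $W_n$ depends only on $e_{n-q},\dots,e_n$, the variables $W_{n-L},W_{n-2L},\dots$, with $L=(q+1)d$, are independent. Each vanishes with probability $p>0$. Hence, almost surely, $\tau_n<\infty$ for every $n$.

*Existence and uniqueness.* Fix such an outcome, and compare (2.1) with the system

$$
y_n=\begin{cases}F_n(a_{n-d}),&\text{if }W_{n-d}=0,\\ F_n(y_{n-d}),&\text{otherwise},\end{cases}\qquad n\in\mathbb Z.\tag{A.1}
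$$

Either system forces $y_{n-d}\in\{a_{n-d},b_{n-d}\}$, and hence $F_n(y_{n-d})=F_n(a_{n-d})$ whenever $W_{n-d}=0$. So the two systems have the same solutions.

But (A.1) is a definition by induction on $\tau_n$. Its first line gives $y_n$ when $\tau_n=1$. Its second line gives $y_n$ from $y_{n-d}$ when $\tau_n>1$, in which case $\tau_{n-d}=\tau_n-1$. There is therefore exactly one solution, namely (2.4).

*Stationarity and ergodicity.* Set $y_n=0$ on the null event $\{\tau_n=\infty\}$. By (2.4), $y_n=g(e_n,e_{n-1},\dots)$ for a measurable $g$ that does not depend on $n$. Every sequence of this form, with $\{e_n\}$ i.i.d., is strictly stationary and ergodic [1, Theorem 36.4].

*The series.* By (2.1),

$$
\mathbf 1(y_n\le r)=U_n+W_n\mathbf 1(y_{n-d}\le r).\tag{A.2}
$$

Applying this at times $n-d,\dots,n-kd$ gives

$$
\mathbf 1(y_{n-d}\le r)-\sum_{j=1}^k\Bigl(\prod_{s=1}^{j-1}W_{n-sd}\Bigr)U_{n-jd}=\Bigl(\prod_{s=1}^kW_{n-sd}\Bigr)\mathbf 1(y_{n-(k+1)d}\le r).
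$$

The right side is at most $\mathbf 1(\tau_n>k)$ in absolute value, so it tends to zero a.s. and in $L^1$. Thus (2.3) converges in both senses to $\mathbf 1(y_{n-d}\le r)$, and (2.2) is the model equation $y_n=a_n+(b_n-a_n)\mathbf 1(y_{n-d}\le r)$. ∎

### A.2. Proof of Theorem 3.1

Let $m=\lfloor(k-q-1)/L\rfloor$, so that $k-mL-q\ge1$. Put

$$
Z=f(y_0)-\mathbb Ef(y_0),\qquad B=\{W_{k-iL}\ne0\text{ for }i=1,\dots,m\},\qquad M=\max\{|h(a_k)|,|h(b_k)|\}.
$$

These depend, respectively, on the shocks $e_t$ with $t\le0$, with $1\le t\le k-q-1$, and with $k-q\le t\le k$. They are therefore mutually independent. Moreover, $\mathbb P(B)=(1-p)^m$, $\mathbb EM=K$ and $|h(y_k)|\le M$ a.s. In particular, $Zh(y_k)$ is integrable.

Outside $B$ we have $\tau_kd\le mL$. By (2.4), $h(y_k)\mathbf 1_{B^c}$ is thus a function of $e_1,\dots,e_k$, and so is independent of $Z$. Since $\mathbb EZ=0$,

$$
|\operatorname{Cov}(f(y_0),h(y_k))|=|\mathbb E[Z\,h(y_k)\mathbf 1_B]|\le\mathbb E[\,|Z|\,M\,\mathbf 1_B]=K\,\mathbb E|Z|\,(1-p)^m.\qquad∎
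$$
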